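\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ER}{\mathbb{G}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rnd}{\mathcal{R}_{n,d}}
\newcommand{\RP}{R_{\mathrm{P}}}
\newcommand{\RS}{R_{\mathrm{S}}}

\title{Learning Regular Graph States One Copy at a Time:\\
Nearly Tight Adaptive Bounds and the Optimal Nonadaptive Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown $d$-regular graph state on $n$ qubits can be identified from
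$O(d^2\log n)$ copies by single-qubit measurements. De Francesco recently
proved this rate optimal for nonadaptive Pauli measurements when
$d^3\ln n\le n$, leaving open adaptive learners, other bases and larger
degrees. We prove that the quadratic dependence on $d$ survives adaptivity,
up to powers of $\log d$. For $d\le\sqrt n$, adaptive single-qubit Pauli
measurements need $\Omega(d^2\log n/\log d)$ copies, even with feed-forward
inside a copy, and arbitrary adaptive separable measurements need
$\Omega(d^2\log n/\log^5d)$. Without adaptivity the complexity is
$\Theta(d^2\log(n/d))$ for every $2\le d\le n/2$, even if each copy is
measured by an arbitrary entangled POVM. All the bounds extend to approximate
recovery. The adaptive bounds come from showing that almost every regular
graph state has geometric entanglement
$n-O(n\log^5d/d+\sqrt n\log^2d)$, with a sharper estimate for Pauli product
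states. The main tool is a weighted count of binary matrices with nearly
orthogonal rows.
\end{abstract}

\section{Introduction}

A graph state is prepared by applying a controlled-$Z$ gate along each edge of
a graph to qubits in the state $|+\rangle$. Suppose that the graph is
$d$-regular on $n$ labelled vertices and otherwise unknown. A learner who
measures two copies jointly can find it from $O(d\log n)$ copies
\cite{ms2022}. Ouyang and Tomamichel \cite{ot2022} showed that $O(d^2\log n)$
copies are enough for a learner who measures each qubit on its own. They asked
whether product measurements must pay the second factor of $d$, and whether
adaptivity can save it.

De Francesco \cite{df2026} proved that the factor must be paid under three
assumptions: the measurements are fixed in advance, they are Pauli
measurements, and $d^3\ln n\le n$. The same paper shows that adaptivity saves
almost the whole factor on bipartite graphs of small diameter, and lists the
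removal of each assumption as an open problem. For adaptive learners on sparse
regular graphs, the best lower bound we know of is the counting bound
$\Omega(d\log n)$.

\paragraph{Results.}
Write $\Rnd$ for the simple $d$-regular graphs on $[n]$. Throughout, $n$ is
sufficiently large, $2\le d\le n/2$, $nd$ is even, and implied constants are
absolute. A learner must be correct with probability at least $2/3$ on each
graph of $\Rnd$. A measurement is \emph{separable} if its effects are
nonnegative combinations of projectors onto products of single-qubit states.
This covers every protocol made of single-qubit operations and classical
communication. Put
\[
\RP=\frac{n\ln d}{d}+\sqrt{n\ln d},\qquad
\RS=\frac{n\ln^5 d}{d}+\sqrt n\,\ln^2 d .
\]

\begin{theorem}\label{thm:adaptive}
For $d\le\sqrt n$, an adaptive learner for $\Rnd$ needs
\begin{align*}
&\Omega\!\left(d^2\log n/\log d\right)&&\text{copies with single-qubit Pauli measurements, and}\\
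&\Omega\!\left(d^2\log n/\log^5 d\right)&&\text{copies with separable measurements.}
\end{align*}
Both bounds allow adaptivity within a copy as well as between copies. For
general $d\le n/2$ they read $\Omega(nd\log(n/d)/\RP)$ and
$\Omega(nd\log(n/d)/\RS)$.
\end{theorem}

For $d\le\sqrt n$, adaptivity therefore improves Pauli learning on $\Rnd$ by at
most a factor $O(\log d)$. At $d=n^{1/4}$ the adaptive Pauli lower bound rises
from order $n^{1/4}\log n$ to order $n^{1/2}$, against an upper bound of order
$n^{1/2}\log n$.

For nonadaptive learners we remove the other two assumptions at no loss.

\begin{theorem}\label{thm:nonadaptive}
For every $2\le d\le n/2$, learning $\Rnd$ with arbitrary nonadaptive
single-copy POVMs takes $\Theta(d^2\log(n/d))$ copies. Single-qubit $X/Z$
measurements attain this rate.
\end{theorem}

This contains Theorem~1 of \cite{df2026}, and shows that entangling gates
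inside a copy gain a nonadaptive learner only a constant factor.

Theorem~\ref{thm:adaptive} is a consequence of the following property of
random regular graph states.

\begin{theorem}\label{thm:overlap}
Let $G$ be uniform in $\Rnd$. With probability $1-O(1/n)$,
\begin{enumerate}
\item[(a)] $|\langle\alpha|G\rangle|^2\le2^{-n+O(\RP)}$ for every product
$\alpha$ of Pauli eigenstates, and
\item[(b)] $|\langle\alpha|G\rangle|^2\le2^{-n+O(\RS)}$ for every product
state $\alpha$.
\end{enumerate}
\end{theorem}

Part (b) says that the geometric entanglement of $|G\rangle$ is $n-O(\RS)$.
As in \cite{df2026}, the lower bounds tolerate errors in the output.

\begin{theorem}\label{thm:approx}
For some absolute $\varepsilon>0$, Theorems~\ref{thm:adaptive}
and~\ref{thm:nonadaptive} remain true if the learner may output any graph on
$[n]$ that differs from the target in at most $\varepsilon nd$ edges.
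\end{theorem}

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
Measurements & Degrees & Lower bound\\
\midrule
nonadaptive Pauli & $d^3\ln n\le n$ & $\Omega(d^2\log n)$ \cite{df2026}\\
nonadaptive, any single-copy POVM & $d\le n/2$ & $\Omega(d^2\log(n/d))$ (Thm.~\ref{thm:nonadaptive})\\
adaptive Pauli & $d\le\sqrt n$ & $\Omega(d^2\log n/\log d)$ (Thm.~\ref{thm:adaptive})\\
adaptive separable & $d\le\sqrt n$ & $\Omega(d^2\log n/\log^5 d)$ (Thm.~\ref{thm:adaptive})\\
\bottomrule
\end{tabular}
\caption{Copies needed to learn $\Rnd$. The upper bound $O(d^2\log(n/d))$ of
\cite{ot2022,df2026} applies to every row.}
\end{table}

\subsection{Overview of the techniques}

\paragraph{Controlling all settings at once.}
An adaptive learner chooses settings that are correlated with the graph, so an
average over graphs for each fixed setting is of no use. We show that a typical
graph admits no very informative setting at all. There are $d^{O(m)}$ relevant
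Pauli product vectors with $m\ge n/d$ qubits outside the $Z$ basis. We bound
moments of their overlaps up to an order proportional to $dm/n$. This order
grows with $m$ as fast as the logarithm of the number of vectors, and their
ratio $n\log d/d$ is the first term of $\RP$.

\paragraph{Nearly orthogonal rows.}
The $k$-th moment is a sum over binary $m\times k$ matrices, with a penalty for
each pair of non-orthogonal rows. Two vectors cannot be orthogonal if the first
one of either is in the position of the last one of the other. A robust form of
this remark shows that each column can be predicted from the columns on its
left or from those on its right, outside a set of heavily penalized rows.
Reading the matrix once in each direction and applying Cauchy--Schwarz bounds
the sum (Lemma~\ref{lem:count}).

\paragraph{General product states.}
Qubits may now be tilted away from the $Z$ axis by angles of many different
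sizes. We expand a tensor power of the state by row weights, which measure the
tilts, and apply the same count to the rows of small weight. This discards at
least half of the vertices at a controlled cost (Lemma~\ref{lem:halving}), and
$O(\log d)$ such steps suffice.

\paragraph{The nonadaptive family.}
We superimpose a graph of large entropy on $O(n/d)$ disjoint dense random
blocks. Whatever the measurement, each block lets through $O(1)$ bits per copy.
Doubling the vertices makes the graph exactly regular while changing the state
only by a known isometry.

\subsection{Related work}

The closest work is \cite{df2026}. Its Appendix~E bounds the information in a
separable measurement by the deficit of geometric entanglement. It asks whether
this deficit is $O(n\log d/d+\sqrt n)$ for a union of random matchings. The
route from entanglement to adaptive lower bounds is taken from there. Our
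contribution is the estimate, which we prove for the uniform distribution and
with additional powers of $\log d$. For the bipartite problem of that paper,
Senge \cite{senge2026} reports a three-round $O(d\log n)$ learner for almost
every graph of its hard distribution.

Dense graphs are better understood. Ghosh, Hangleiter and Helsen
\cite{ghh2025} bound the deficit by $O(\sqrt n\log n)$ for a uniformly random
graph, which already implies an adaptive separable bound of order
$n^{3/2}/\log n$ for unrestricted graphs. Arunachalam, Bravyi, Dutt and Yoder
\cite{abdy2023} prove an $\Omega(n^2)$ nonadaptive single-copy bound for
quadratic phase states by a two-copy moment computation. Our
Lemma~\ref{lem:blocks} is a weighted form of that computation which tensorizes
over blocks. Bittel et al.\ \cite{begms2026} learn any stabilizer state from
$O(n)$ single copies by combining adaptivity with entangling gates. Lowe and
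Nayak \cite{ln2022} treat adaptive tomography with measurements from small
fixed families.

Bounding product overlaps through symmetric tensor powers is a known device
\cite{harrow2013,dm2026}. In Lemma~\ref{lem:count}, the use of a small sample to
confine most rows is in the spirit of the container method \cite{kw1982}, and
the remark about first and last ones is familiar from trellises of dual codes
\cite{forney1994}. The degree-balancing move in Lemma~\ref{lem:local} is
classical, and our doubling uses two-lifts \cite{bl2006}.

\section{Model and the information in a transcript}\label{sec:model}

For a graph $H$ on $m$ vertices let $q_H(x)=\sum_{uv\in E(H)}x_ux_v\in\F$, and
define
\[
|H\rangle=2^{-m/2}\sum_{x\in\F^m}(-1)^{q_H(x)}|x\rangle,\qquad
\Phi_H(\psi)=\sum_{x\in\F^m}\psi(x)(-1)^{q_H(x)} .
\]
Thus $|\Phi_H(\psi)|\le2^{m/2}$ for a unit vector $\psi$. We write $\wt$ for
Hamming weight, $h$ for binary entropy in nats, and $\ER(m,\rho)$ for the random
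graph with independent edges of probability $\rho$.

A learner measures $N$ copies one after another, each by a POVM with finitely
many outcomes, and keeps only classical data. It is \emph{nonadaptive} if the
POVMs depend only on its private randomness. Single-qubit Pauli measurements,
with or without feed-forward, have effects that are nonnegative combinations of
projectors onto products of Pauli eigenstates. In the next two lemmas
$\mathcal G\subseteq\Rnd$, and each output counts as correct for at most
$V<|\mathcal G|$ graphs. For exact recovery $V=1$.

\begin{lemma}[Adaptive transcripts]\label{lem:adaptive}
Let $\mathcal A$ be a set of unit vectors with
$2^n|\langle\alpha|G\rangle|^2\le e^R$ for all $\alpha\in\mathcal A$ and
$G\in\mathcal G$. A successful learner whose effects are nonnegative
combinations of projectors onto vectors of $\mathcal A$ satisfies
$NR\ge\ln(2|\mathcal G|/(3V))$.
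\end{lemma}

\begin{proof}
Fix the private randomness. A transcript with effects $E_1,\dots,E_N$ has
probability
\[
\prod_j\langle G|E_j|G\rangle\le e^{NR}\prod_j2^{-n}\tr E_j .
\]
The last product is its probability on maximally mixed inputs, so these products
sum to one. The success probabilities, summed over $G\in\mathcal G$, are
therefore at most $Ve^{NR}$. Now average over the randomness.
\end{proof}

\begin{lemma}[Nonadaptive transcripts]\label{lem:nonadaptive}
Let $G$ be uniform in $\mathcal G$. Suppose that a density matrix $\sigma$
satisfies $\E|\langle\psi|G\rangle|^4\le e^R\langle\psi|\sigma|\psi\rangle^2$
for all $\psi$. Then a successful nonadaptive learner satisfies
$NR\ge\frac23\ln(|\mathcal G|/V)-\ln2$.
\end{lemma}

\begin{proof}
Condition on the private randomness and refine each POVM to rank one. If $P_G$
and $Q$ are its outcome laws on $|G\rangle$ and on $\sigma$, Jensen's inequality
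gives
\[
\E\,D(P_G\|Q)\le\ln\sum_y\frac{\E\,P_G(y)^2}{Q(y)}\le R .
\]
Outcomes are independent given $G$, so the mutual information between $G$ and
the transcript is at most $NR$. By the list form of Fano's inequality
\cite[Lemma~6]{df2026}, success requires it to be at least
$\frac23\ln(|\mathcal G|/V)-\ln2$.
\end{proof}

All our moment computations start from one identity. For a binary matrix $M$
with columns $x_1,\dots,x_k$ and rows $c_1,\dots,c_m$, let $\odd(M)$ count the
pairs $u<v$ with $c_u\cdot c_v=1$. Since
$\sum_iq_H(x_i)=\sum_{uv\in E(H)}c_u\cdot c_v$,
\begin{equation}\label{eq:signs}
\E_{H\sim\ER(m,\rho)}\prod_{i=1}^k(-1)^{q_H(x_i)}=(1-2\rho)^{\odd(M)} .
\end{equation}

For the upper bound we quote the extension of \cite{ot2022} given in
\cite[Proposition~7]{df2026}.

\begin{proposition}\label{prop:upper}
Nonadaptive $X/Z$ measurements on $O(d^2\ln(en/d)+d\ln(n/\delta))$ copies
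identify any graph of maximum degree at most $d$ with probability at least
$1-\delta$.
\end{proposition}

\section{The adaptive lower bound for Pauli measurements}\label{sec:pauli}

\paragraph{The hard distribution.}
Let $G$ be uniform in $\Rnd$. Its edges are dependent, but on $m$ vertices this
costs only a factor $d^{O(m)}$, which our union bounds pay anyway. The proofs
deferred from this section are in Appendix~\ref{app:pauli}.

\begin{lemma}[Local comparison]\label{lem:local}
If $W\subseteq[n]$ has size $m\ge2$ and $H$ is a graph on $W$ with $j$ edges,
then
\[
\Prob(G[W]=H)\le(e(d+1))^m\binom{\binom m2}{j}^{-1}.
\]
\end{lemma}

The case $W=[n]$ gives, throughout our range of degrees,
\begin{equation}\label{eq:size}
\ln|\Rnd|\ge\frac{nd}2\ln\frac{n-1}d-n\ln(e(d+1))=\Omega(nd\ln(n/d)).
\end{equation}

Theorem~\ref{thm:overlap} is trivial for bounded $d$. While proving it we
therefore assume that $d$ exceeds a large absolute constant, and we set
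\[
p=\frac d{n-1}\le0.51,\qquad L=\ln d,\qquad m_0=\frac{2^{15}L}p\le n .
\]
Call $\rho$ \emph{admissible} if $p/2\le\rho\le3p/2$. For such $\rho$ the base
in \eqref{eq:signs} satisfies
\begin{equation}\label{eq:base}
|1-2\rho|\le\max(1-p,\,0.53)\le e^{-p}.
\end{equation}

\begin{proposition}[Transfer]\label{prop:transfer}
Suppose that a graph property has probability at most $d^{-4m}$ in
$\ER(m,\rho)$ for all $m_0\le m\le n$ and all admissible $\rho$. With
probability $1-O(1/n)$, no induced subgraph of $G$ on at least $m_0$ vertices
has that property.
\end{proposition}

\paragraph{High moments.}
The next lemma is the main estimate. It requires no product structure of
$\psi$, only small entries.

\begin{lemma}[Nearly orthogonal rows]\label{lem:count}
Let $0<\beta\le1/2$, and let $\psi$ be a nonnegative unit vector on $\F^m$ with
$\max_x\psi(x)\le e^{-h(\beta)m}$. Let $\mathcal D\subseteq\F^k$ satisfy
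$2\le|\mathcal D|\le e^{\beta pm/16}$. Then
\[
\sum_Me^{-p\odd(M)}\prod_{i=1}^k\psi(x_i)\le2^{m+3k^2}\,|\mathcal D|^{110k/\beta},
\]
where the sum is over the $m\times k$ matrices with all rows in $\mathcal D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}(a)]
Let $W$ be the set of $X$ and $Y$ factors of $\alpha$, and let $m=|W|$. The $Z$
factors fix the coordinates outside $W$ and contribute a sign to each vertex of
$W$. Hence $2^{n/2}|\langle\alpha|G\rangle|=|\Phi_{G[W]}(\psi)|$ for one of the
$4^m$ vectors
\[
\psi(x)=2^{-m/2}\prod_{v\in W}\omega_v^{x_v},\qquad\omega_v\in\{\pm1,\pm i\}.
\]
If $m<m_0$, this quantity is at most $2^{m_0/2}=e^{O(\RP)}$.

For $m\ge m_0$, let $k\ge2$ be the largest even integer not exceeding
$\min(pm/160,\sqrt{mL})$. Let $H\sim\ER(m,\rho)$ with $\rho$ admissible. Expand
$|\Phi_H(\psi)|^k$ and use \eqref{eq:signs} and \eqref{eq:base}. Since
$h(1/10)<\frac12\ln2$, Lemma~\ref{lem:count} applies to $|\psi|$ with
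$\beta=1/10$ and $\mathcal D=\F^k$. It gives
\[
\E|\Phi_H(\psi)|^k\le2^{m+1103k^2}\le d^{1104m}.
\]
By Markov's inequality, the probability that one of the $4^m\le d^m$ vectors has
$|\Phi_H(\psi)|^k>d^{1109m}$ is at most $d^{-4m}$. By
Proposition~\ref{prop:transfer}, with probability $1-O(1/n)$ all choices of $W$
and $\psi$ with $m\ge m_0$ satisfy
\[
\ln|\Phi_{G[W]}(\psi)|\le\frac{1109\,mL}k=O\Big(\frac Lp+\sqrt{mL}\Big)=O(\RP).\qedhere
\]
\end{proof}

\section{Separable measurements and geometric entanglement}\label{sec:separable}

Let $\mu(H)\ge1$ be the maximum of $|\Phi_H(\alpha)|$ over unit product vectors
$\alpha$, with $\mu=1$ for the graph without vertices. Let $\mu^-(H)$ be the
largest value of $\mu$ on an induced subgraph with at most half of the vertices.
Theorem~\ref{thm:overlap}(b) asserts that $\ln\mu(G)=O(\RS)$.

\begin{lemma}[Halving]\label{lem:halving}
Let $H\sim\ER(m,\rho)$ with $m\le n$ and $\rho$ admissible. There is an absolute
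constant $C_0$ such that, for every integer
$1\le k\le\min(2^{-13}pm/L^3,\sqrt m/L)$,
\[
\E\big(\mu(H)/\mu^-(H)\big)^{2k}\le d^{C_0m}.
\]
\end{lemma}

The denominator matters. High moments of $\mu(H)$ itself are inflated by rare
graphs with an unusually large independent set. Dividing by $\mu^-(H)$ postpones
such a set until the induction reaches its size, where a lower moment is enough.
The proof is in Appendix~\ref{app:separable}.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}(b)]
Put $m_1=2^{15}L^3/p\ge m_0$. For $m_1\le m\le n$ take the largest $k$ allowed in
Lemma~\ref{lem:halving}. By Markov's inequality, except with probability
$d^{-4m}$,
\begin{equation}\label{eq:step}
\ln\mu(H)-\ln\mu^-(H)\le\frac{(C_0+4)mL}{2k}=O\Big(\frac{L^4}p+\sqrt m\,L^2\Big).
\end{equation}
Apply Proposition~\ref{prop:transfer} to the property of having at least $m_1$
vertices and violating this inequality. With probability $1-O(1/n)$,
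\eqref{eq:step} holds for every induced subgraph of $G$ of that size.

Starting from $G$, pass repeatedly to a subgraph that attains $\mu^-$. After
$O(L)$ steps fewer than $m_1$ vertices remain, and then $\ln\mu\le m_1$. The
terms $\sqrt m\,L^2$ decrease geometrically, so
$\ln\mu(G)=O(L^5/p+\sqrt n\,L^2)=O(\RS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $\mathcal G$ consist of the graphs that satisfy both parts of
Theorem~\ref{thm:overlap}. It contains at least half of $\Rnd$, so
$\ln|\mathcal G|=\Omega(nd\ln(n/d))$ by \eqref{eq:size}. Apply
Lemma~\ref{lem:adaptive} with $V=1$ and with $R=O(\RP)$ or $R=O(\RS)$. When
$d\le\sqrt n$ we have $\ln(n/d)\ge\frac12\ln n$, $\RP=O(n\ln d/d)$ and
$\RS=O(n\ln^5d/d)$.
\end{proof}

\section{The nonadaptive lower bound for arbitrary measurements}\label{sec:nonadaptive}

An entangled measurement can have $|G\rangle$ itself as an outcome, so no
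uniform overlap bound is available. We use a fourth moment instead.

\begin{lemma}[Dense blocks]\label{lem:blocks}
Split $gb$ vertices into $g$ blocks of size $b$. Let $H$ contain each pair inside
a block independently with probability $1/2$. There are an absolute constant
$C_1$ and a density matrix $\sigma$ such that, for every graph $B$ without edges
inside blocks and every vector $\psi$,
\[
\E_H|\langle\psi|H\cup B\rangle|^4\le C_1^{\,g}\langle\psi|\sigma|\psi\rangle^2 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:nonadaptive}. The graphs $H\cup B$ are not
regular, and the following construction repairs this.

\paragraph{The hard family.}
Suppose that $d\ge16$. Put $b=\lfloor d/16\rfloor$, $g=2\lfloor n/d\rfloor\ge4$
and $m=gb\le n/8$. Take the vertex set $[g]\times[b]$, with blocks
$\{i\}\times[b]$. For each $(s,t)\in[b]^2$ choose a bijection $\pi_{st}$ from the
first half of $[g]$ to the second, and let $B$ join $(i,s)$ to $(\pi_{st}(i),t)$.
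Then $B$ is $b$-regular, and it can be chosen in $((g/2)!)^{b^2}$ ways.

To form $G(H,B)$, replace each vertex $v$ by two vertices $v_0,v_1$. For a pair
$uv$ inside a block, insert $u_0v_0$ and $u_1v_1$ if $uv\notin E(H)$, and insert
$u_0v_1$ and $u_1v_0$ otherwise. For $uv\in E(B)$ insert all four edges. Each of
these $2m$ vertices now has degree $3b-1$.

Add $n-2m>d$ further vertices. Join each of the first $2m$ vertices to $d-3b+1$
new ones, running through the new vertices cyclically. The degrees still missing
at the new vertices lie in $[0,d]$, differ by at most one, and have even sum.
Some graph on the new vertices has exactly these degrees: start from any graph
with the right number of edges and balance it as in the proof of
Lemma~\ref{lem:local}. Adding this graph gives $G(H,B)\in\Rnd$. The edges added
in this paragraph are the same for all $H$ and $B$.

Let $\mathcal G$ be the resulting family. Different pairs $(H,B)$ give different
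graphs, so
\begin{equation}\label{eq:family}
\ln|\mathcal G|\ge b^2\,\frac g4\ln\frac g2=\Omega(nd\ln(n/d)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Proposition~\ref{prop:upper} gives the upper bound, since $\ln n\le d\ln(en/d)$.
For $d<16$ the lower bound follows from \eqref{eq:size} and
Lemma~\ref{lem:adaptive}, applied to all unit vectors with $R=n\ln2$.

Let $d\ge16$. For $x\in\F^n$ define $y(x)\in\F^m$ by $y_v=x_{v_0}+x_{v_1}$.
Toggling all four edges between $\{u_0,u_1\}$ and $\{v_0,v_1\}$ adds $y_uy_v$ to
the quadratic form. Hence
\[
q_{G(H,B)}(x)=q_0(x)+q_{H\cup B}(y(x))
\]
for a form $q_0$ that does not depend on $H$ or $B$. Equivalently,
$|G(H,B)\rangle=J|H\cup B\rangle$ for the fixed isometry
\[
J|y\rangle=2^{-(n-m)/2}\sum_{x:\,y(x)=y}(-1)^{q_0(x)}|x\rangle .
\]
Apply Lemma~\ref{lem:blocks} to $J^\dagger\psi$ and average over $B$. This
verifies the hypothesis of Lemma~\ref{lem:nonadaptive} for $J\sigma J^\dagger$,
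with $R=g\ln C_1=O(n/d)$. Together with \eqref{eq:family}, it gives
$N=\Omega(d^2\ln(n/d))$.
\end{proof}

\section{Approximate recovery}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We count graphs in a ball, as in \cite{df2026}. An output is within
$\varepsilon nd$ edges of at most $V$ graphs, where
\[
\ln V\le\varepsilon nd\ln\frac{e\binom n2}{\varepsilon nd}
\le\varepsilon nd\Big(\ln\frac nd+\ln\frac2\varepsilon\Big).
\]
Every family used above has $\ln|\mathcal G|\ge c\,nd\ln(n/d)$ for an absolute
$c>0$. As $n/d\ge2$, a small absolute $\varepsilon$ makes
$\ln V\le\frac12\ln|\mathcal G|$. Lemmas~\ref{lem:adaptive}
and~\ref{lem:nonadaptive} then lose only a constant factor.
\end{proof}

\section{Discussion}

For $d\le\sqrt n$, no strategy that acts on single qubits improves the algorithm
of Ouyang and Tomamichel by more than a power of $\log d$. Entangling gates
inside a copy, used without adaptivity, improve it by at most a constant.

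We do not determine the adaptive rate up to constants. An independent set of size
$a$ gives a Pauli product state with squared overlap $2^{a-n}$. For large fixed
$d$, random $d$-regular graphs have independent sets of size $\Theta(n\ln d/d)$
\cite{fl1992}. So the first term of $\RP$ cannot be lowered. To remove the last
factor $\log d$ with this distribution, one must show that a learner cannot
\emph{find} enough such settings before it has learned the graph. We have not
optimized the exponent five for separable measurements, and for $d$ well above
$\sqrt n$ a polynomial gap remains in the adaptive bounds.

Our results also leave open learners that are both adaptive and entangling within
a copy. Such learners need only $O(n)$ copies \cite{begms2026}, which beats
Theorem~\ref{thm:nonadaptive} for large $d$. We do not know whether they can beat
it for small $d$.

\appendix

\section{Proofs for Section~\ref{sec:pauli}}\label{app:pauli}

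\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $H$ has maximum degree at most $d$. For a sequence
$a=(a_v)_{v\in W}$ with sum $2j$, let $f_{\rm in}(a)$ count the graphs on $W$ with
degrees $a$. Let $f_{\rm out}(a)$ count the graphs on $[n]$ with no edge inside
$W$, degree $d-a_v$ at each $v\in W$, and degree $d$ elsewhere. Both functions
are symmetric in the entries of $a$.

If $a_u\ge a_v+2$, then moving one unit from $a_u$ to $a_v$ decreases neither
function. To see this, fix everything about the graph except how the $t$ other
vertices adjacent to exactly one of $u,v$ are divided between $u$ and $v$. The
number of divisions with prescribed degrees is a binomial coefficient
$\binom ti$, and the move brings $i$ closer to $t/2$. Repeated moves end at a
sequence $a^*$ whose entries differ by at most one. It is unique up to order, so
it maximizes both functions.

There are at most $\binom{2j+m}m\le(e(d+1))^m$ sequences with sum $2j$. Hence
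\[
f_{\rm in}(a^*)\ge(e(d+1))^{-m}\binom{\binom m2}j .
\]
Also $f_{\rm in}(a^*)f_{\rm out}(a^*)\le|\Rnd|$. If $H$ has degrees $a$, then
$\Prob(G[W]=H)=f_{\rm out}(a)/|\Rnd|\le1/f_{\rm in}(a^*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
\emph{Comparison.} The density of a graph with $m$ vertices and $j$ edges is
$\rho=j/K$, where $K=\binom m2$. Since $j$ is a mode of the binomial law with
parameters $K$ and $\rho$, we have
$\binom Kj^{-1}\le(K+1)\rho^j(1-\rho)^{K-j}$. There are $K+1$ values of $j$, and
$(K+1)^2(e(d+1))^m\le d^{2m}$ for large $d$. For any set $\mathcal E$ of graphs
on $W$, Lemma~\ref{lem:local} therefore gives
\begin{equation}\label{eq:compare}
\Prob(G[W]\in\mathcal E)\le d^{2m}\max_\rho\,
\Prob_{H\sim\ER(m,\rho)}(H\in\mathcal E\text{ and $H$ has density }\rho).
\end{equation}
We shall also use that $2^m\binom nm\le(2en/m)^m\le d^m$ for $m\ge m_0/2$.

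\emph{All large sets have admissible density.} Let $s_i=\lceil n/2^i\rceil$, and
let $I$ be the last index with $s_I\ge m_0/2$. Then $s_{i-1}\le2s_i$, $s_I<m_0$,
and $s_i\ge2^{I-i}m_0/4$ for $i\le I$. The numbers $\eta_i=11\sqrt{L/(ps_i)}$
consequently satisfy $\sum_{i\le I}\eta_i\le1/2$.

Fix $1\le i\le I$ and sets $W\subset W'$ of sizes $s_i$ and $s_{i-1}$. Call this
pair bad if $G[W']$ has density at most $3p/2$ and the density of $G[W]$ differs
from it by more than $\eta_ip$. By \eqref{eq:compare} for $W'$ and Bernstein's
inequality, the pair is bad with probability at most
\[
d^{2s_{i-1}}\cdot2\exp\Big(-\tfrac14\eta_i^2\,p\tbinom{s_i}2\Big)
\le2\,d^{4s_i-121s_i/16}.
\]
There are at most $d^{2s_i}$ such pairs, so one of them is bad with probability
at most $d^{-s_i}$.

Suppose that no pair is bad. The graph $G$ has density $p$, so by induction every
set of size $s_i$ has density within $p(\eta_1+\dots+\eta_i)\le p/2$ of $p$. The
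density of any set of size at least $m_0$ is the average over its subsets of size
$s_I$, and is therefore admissible.

\emph{Union bound.} Fix $m\ge m_0$. By \eqref{eq:compare} and the hypothesis, the
probability that some $m$-set has admissible density and induces a graph with the
property is at most $d^md^{2m}d^{-4m}=d^{-m}$. The total failure probability is
at most $2\sum_{s\ge m_0/2}d^{-s}=O(1/n)$, because $Lm_0/2\ge\ln n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The condition on $|\mathcal D|$ implies $\beta m\ge16\ln2>8$. We attach a short
record to each matrix $M$ and bound the contribution of each record.

\emph{A sample of rows.} Let $t=\lceil108k/\beta\rceil\le110k/\beta$. Form a
matrix $S$ from $t$ independent uniformly chosen rows of $M$, and put
\[
\mathcal C_S=\{c\in\F^k:\wt(Sc)\le\beta t/3\}.
\]
By Chernoff's bounds, a vector with $\wt(Mc)\ge\beta m/2$ lies in $\mathcal C_S$
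with probability at most $e^{-\beta t/36}$. A vector with $\wt(Mc)\le\beta m/4$
lies outside it with probability at most $e^{-\beta t/108}$. Since
$2^ke^{-k}<1$, we can fix a sample $S$ for $M$ such that
\begin{equation}\label{eq:sample}
\wt(Mc)<\beta m/2\ \text{ for }c\in\mathcal C_S,\qquad
\wt(Mc)>\beta m/4\ \text{ for }c\notin\mathcal C_S .
\end{equation}
Let $F=\{v:c_v\notin\mathcal C_S\}$. Each row in $F$ is non-orthogonal to at
least $\beta m/4-1\ge\beta m/8$ other rows. Thus $\odd(M)\ge\beta m|F|/16$, and
\begin{equation}\label{eq:penalty}
e^{-p\odd(M)}\le|\mathcal D|^{-|F|}.
\end{equation}

\emph{Three kinds of columns.} Put $i$ in $I_\to$ if $x_i$ has Hamming distance
more than $\beta m$ from the span of $x_{i+1},\dots,x_k$. Otherwise put it in
$I_\gets$ if $x_i$ has distance more than $\beta m$ from the span of
$x_1,\dots,x_{i-1}$. The remaining indices form $I_0$. The record of $M$ consists
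of $S$, the set $F$, the rows $(c_v)_{v\in F}$, and this partition of $[k]$. Let
$\mathcal M$ be the set of matrices with a given record.

We claim that within $\mathcal M$, a column with index $i\in I_\to$ is determined
by the earlier columns. Suppose that $M,M'\in\mathcal M$ agree before column $i$
and differ in the entry $(v,i)$. Then $v\notin F$, so their $v$-th rows $c,c'$
both lie in $\mathcal C_S$. By \eqref{eq:sample} for $M$, we have
$\wt(M(c+c'))<\beta m$. But the first nonzero entry of $c+c'$ is in position $i$,
so $M(c+c')$ is $x_i$ plus a combination of later columns. This contradicts
$i\in I_\to$. Symmetrically, a column with index in $I_\gets$ is determined by
the later columns.

A column with index in $I_0$ is within distance $\beta m$ of both spans. Given
the earlier columns, or given the later ones, it has at most $2^ke^{h(\beta)m}$
possible values. The sum of $\psi$ over these values is at most $2^k$.

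\emph{Reading in both directions.} Generate the matrices of $\mathcal M$ column
by column from the left. A column in $I_\to$ offers one choice, a column in
$I_\gets$ has total $\psi^2$-weight at most one, and a column in $I_0$ has total
$\psi$-weight at most $2^k$. Hence
\[
\sum_{M\in\mathcal M}\ \prod_{i\in I_\gets}\psi(x_i)^2\prod_{i\in I_0}\psi(x_i)\le2^{k^2}.
\]
Generating them from the right gives the same bound with $I_\to$ in place of
$I_\gets$. The geometric mean of the two summands is $\prod_{i\le k}\psi(x_i)$.
By Cauchy--Schwarz, $\sum_{M\in\mathcal M}\prod_i\psi(x_i)\le2^{k^2}$.

There are at most $|\mathcal D|^t$ samples, $3^k$ partitions and $2^m$ sets $F$.
The $|\mathcal D|^{|F|}$ choices of rows in $F$ are cancelled by
\eqref{eq:penalty}. The whole sum is at most $|\mathcal D|^t3^k2^{m+k^2}$, which
proves the lemma.
\end{proof}

\section{Proofs for Section~\ref{sec:separable}}\label{app:separable}

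\begin{proof}[Proof of Lemma~\ref{lem:halving}]
Note that $k+1\le d$.

\emph{Fixing the row weights.} For $\ell\in\{0,\dots,k\}^m$ and a unit product
vector $\alpha=\bigotimes_v\alpha_v$, define
\[
S_\ell=\prod_v\binom k{\ell_v}^{-1/2}\sum_M\prod_{i=1}^k(-1)^{q_H(x_i)},\qquad
a_\ell(\alpha)=\prod_v\binom k{\ell_v}^{1/2}\alpha_v(0)^{k-\ell_v}\alpha_v(1)^{\ell_v},
\]
where $M$ runs over the $m\times k$ matrices with row weights $\ell$. Then
$\Phi_H(\alpha)^k=\sum_\ell a_\ell(\alpha)S_\ell$ and
$\sum_\ell|a_\ell(\alpha)|^2=1$, so $\mu(H)^{2k}\le\sum_\ell S_\ell^2$. There are
at most $d^m$ terms. It suffices to prove, for each fixed $\ell$, that
\begin{equation}\label{eq:goal}
\E\big[S_\ell^2/\mu^-(H)^{2k}\big]\le d^{O(m)} .
\end{equation}
Complementing row $v$ changes $\sum_iq_H(x_i)$ by the sum of $\ell_u$ over the
neighbours $u$ of $v$, which does not depend on $M$. So replacing $\ell_v$ by
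$k-\ell_v$ preserves $S_\ell^2$, and we may assume that every $\ell_v\le k/2$.

Let $\psi$ be the product vector with factors
$\psi_v=(\sqrt{1-\ell_v/k},\sqrt{\ell_v/k})$. Since $\ell_v$ is a mode of the
corresponding binomial law, $a_\ell(\psi)^2\ge(k+1)^{-m}\ge d^{-m}$.

\emph{Summing out a set of vertices.} Consider a partition $[m]=T\sqcup U$ with
$|U|\le m/2$, to be chosen from $\ell$ alone. Let $A$ be the $U\times T$ block of
the adjacency matrix of $H$. For phases $\omega=(\omega_u)_{u\in U}$ and
$x\in\F^T$ put
\[
\gamma_\omega(x)=\sum_{y\in\F^U}(-1)^{q_{H[U]}(y)+y^{\mathsf T}Ax}\prod_{u\in U}\psi_u(y_u)\,\omega_u^{y_u}.
\]
This is the value of $\Phi_{H[U]}$ at a unit product vector, so
$|\gamma_\omega(x)|\le\mu(H[U])\le\mu^-(H)$. Averaging over independent uniform
phases selects the prescribed row weights on $U$:
\[
a_\ell(\psi)S_\ell=\E_\omega\Big[\prod_{u\in U}\omega_u^{-\ell_u}
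\sum_M\prod_{i=1}^k\psi_T(x_i)\,\gamma_\omega(x_i)\,(-1)^{q_{H[T]}(x_i)}\Big].
\]
Here $\psi_T=\bigotimes_{v\in T}\psi_v$, and $M$ runs over the $T\times k$
matrices with row weights $(\ell_v)_{v\in T}$.

Square this identity, apply Jensen's inequality in $\omega$, and average over the
edges inside $T$. Neither $\gamma_\omega$ nor $\mu(H[U])$ depends on those edges.
By \eqref{eq:signs} and \eqref{eq:base},
\begin{equation}\label{eq:reduced}
\E\frac{S_\ell^2}{\mu^-(H)^{2k}}\le\E\frac{S_\ell^2}{\mu(H[U])^{2k}}
\le d^m\sum_Me^{-p\odd(M)}\prod_{i=1}^{2k}\psi_T(x_i),
\end{equation}
where $M$ now runs over the $T\times2k$ matrices with row weights
$(2\ell_v)_{v\in T}$.

\emph{Choosing the partition.} If at least half of the $\ell_v$ vanish, let $T$
be the set where they do. Only the zero matrix appears in \eqref{eq:reduced}, and
\eqref{eq:goal} follows.

Otherwise the largest $\lceil m/2\rceil$ entries of $\ell$ are positive. They lie
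in at most $1+\log_2k\le2L$ intervals $(r/2,r]$ with $r\le k$ a power of two.
Choose $r$ so that its interval contains at least $m/(4L)$ of these entries, and
let $T=\{v:\ell_v\le r\}$. Fewer than $\lceil m/2\rceil$ entries exceed $r$, so
$|U|\le m/2$. Moreover
\[
\max_x\psi_T(x)=\prod_{v\in T}(1-\ell_v/k)^{1/2}\le\exp\Big(-\frac{rm}{16kL}\Big).
\]

\emph{Applying the count.} Take $\beta=r/(64kL^2)$, and let $\mathcal D$ consist
of the vectors of weight at most $2r$ in $\F^{2k}$. For large $d$ we have
$e/\beta\le d^4$, so $h(\beta)\le\beta\ln(e/\beta)\le r/(16kL)$. This gives
$\max\psi_T\le e^{-h(\beta)|T|}$. Since $k\le2^{-13}pm/L^3$,
\[
\ln|\mathcal D|\le2r\ln(2k+1)\le4rL\le\frac{\beta pm}{32}\le\frac{\beta p|T|}{16}.
\]
Lemma~\ref{lem:count}, with $|T|$ rows and $2k$ columns, bounds the sum in
\eqref{eq:reduced} by
\[
2^{m+12k^2}\exp\big(4rL\cdot220k/\beta\big)=\exp\big(O(m+k^2L^3)\big).
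\]
Finally $k^2L^3\le mL$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proofs for Section~\ref{sec:nonadaptive}}\label{app:nonadaptive}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
\emph{One block.} Let $\mathcal L\subseteq\F^b$ be the set of strings of weight
at most four. Write $x\sim x'$ if $x=x'$ or if both strings lie in $\mathcal L$.
We claim that the columns of a $b\times4$ matrix with $\odd(M)=0$ split into two
related pairs.

Suppose first that some row has weight two, say $1100$. Orthogonality forces
$x_1=x_2$, and then $x_{3,u}x_{3,v}=x_{4,u}x_{4,v}$ for all $u\ne v$. So $x_3$
and $x_4$ are equal or both have weight at most one. Suppose next that no row has
weight two but some row has odd weight. Then no row equals $1111$. The rows of
odd weight are orthonormal, so there are at most four of them, and every column
lies in $\mathcal L$. In the remaining case all rows are $0000$ or $1111$, and
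the four columns coincide. This proves the claim.

Put $w(x)=1+|\mathcal L|\,\mathbf 1\{x\in\mathcal L\}$ and
$\|f\|_w^2=\sum_xw(x)|f(x)|^2$. For nonnegative $f,f'$, Cauchy--Schwarz gives
\[
\sum_{x\sim x'}f(x)f'(x')\le\|f\|_2\|f'\|_2
+|\mathcal L|\,\|f\mathbf 1_{\mathcal L}\|_2\|f'\mathbf 1_{\mathcal L}\|_2
\le\|f\|_w\|f'\|_w .
\]
Four columns can be paired in three ways, so for nonnegative $f_1,\dots,f_4$,
\begin{equation}\label{eq:oneblock}
\sum_{M:\,\odd(M)=0}\ \prod_{i=1}^4f_i(x_i)\le3\prod_{i=1}^4\|f_i\|_w .
\end{equation}

\emph{Many blocks.} Extend $w$ multiplicatively to $(\F^b)^g$, and sum over the
matrices whose rows are pairwise orthogonal within each block. Then
\eqref{eq:oneblock} holds with $3^g$ in place of $3$. Indeed, fix the first block
$y_i$ of each column and apply induction to the functions $f_i(y_i,\cdot)$. Then
apply \eqref{eq:oneblock} to the functions $y\mapsto\|f_i(y,\cdot)\|_w$.

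By \eqref{eq:signs} with $\rho=1/2$ in each block, only these matrices survive in
the expansion of the fourth moment. The graph $B$ contributes only signs. Hence
\[
\E_H|\langle\psi|H\cup B\rangle|^4\le3^g\,4^{-gb}\,\|\psi\|_w^4 .
\]
On one block, $\sum_xw(x)=2^b+|\mathcal L|^2\le C2^b$ for an absolute constant
$C$. Let $\sigma$ be the diagonal density matrix proportional to $w$. Then
$2^{-gb}\|\psi\|_w^2\le C^g\langle\psi|\sigma|\psi\rangle$, and the lemma follows
with $C_1=3C^2$.
\end{proof}

\end{document}
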